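\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\nwtl}{\mathrm{NWTL}}
\newcommand{\nts}{\mathrm{NWTL}^{*}}
\newcommand{\ntmu}{\mbox{NT-$\mu$}}
\newcommand{\X}{\bigcirc}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Si}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\blank}{\textvisiblespace}
\renewcommand{\phi}{\varphi}

\title{First-Order and Temporal Logics for Nested Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
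\maketitle

\begin{abstract}
A nested tree collects all executions of a procedural program and links each call to its returns on the different branches. For single executions, Alur, Arenas, Barcel\'o, Etessami, Immerman and Libkin found a temporal logic that is both first-order complete and tractable. We show that no such logic exists in branching time. For every $h$ there is a fixed bisimulation-invariant first-order sentence whose model-checking problem on recursive state machines (RSMs) is $h$-EXPSPACE-hard. The fixpoint calculus \ntmu\ misses a simple first-order property of finite nested trees. Moreover, no bounded number of variables, and hence no finite set of first-order modalities, suffices.

We then identify what can be kept. A logic with named paths, $\nts$, expresses exactly the bisimulation-invariant first-order properties, and it can be checked in time linear in the RSM once the formula and the number of exits are fixed. We also show that monadic second-order logic cannot express \ntmu\ unless the polynomial hierarchy equals PSPACE.
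\end{abstract}

\section{Introduction}

One execution of a program with procedures is a nested word: a sequence of events in which each return is linked to its call. Unfolding all executions together gives a \emph{nested tree} \cite{ACM-cav}. Its branches are nested words, and a call may have a different return on each of them. Requirements that concern alternatives, such as ``this procedure could have returned the same results without reading the secret'', are properties of the tree.

Alur, Arenas, Barcel\'o, Etessami, Immerman and Libkin \cite{AABEIL} asked which temporal logic is the right one for nested words. They wanted the expressive power of first-order logic ($\FO$), affordable model-checking, Boolean closure and natural operators. Their logic $\nwtl$ has all four. It has finitely many modalities, and it is checked in time polynomial in the recursive state machine (RSM) that models the program. They also proved that three variables suffice for $\FO$ over nested words.

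We ask the same question for branching time: \emph{is there a first-order complete and tractable temporal logic for nested trees?}

As usual, completeness is measured on the properties that do not distinguish bisimilar trees. Without call--return edges the answer is positive. Bisimulation-invariant $\FO$ is contained in CTL$^*$ \cite{HT,MR} and in the $\mu$-calculus \cite{JW}, and the latter can be checked on RSMs in exponential time \cite{Wal}. For nested trees there is an obvious candidate, the calculus \ntmu\ of Alur, Chaudhuri and Madhusudan \cite{ACM-popl,ACM-cav}. It has arbitrary fixpoints, it corresponds to alternating automata, and its model-checking problem is also in EXPTIME.

Nevertheless, the answer is negative. We prove the following.
\begin{enumerate}
\item \emph{Completeness excludes tractability.} For each $h$, some fixed bisimulation-invariant $\FO$ sentence is $h$-EXPSPACE-hard to check on RSMs (Theorem~\ref{hard-thm}). Since the sentence is fixed, this rules out every logic with an elementary model-checking algorithm, whatever its syntax and however long the translation from $\FO$.
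\item \emph{Fixpoints do not subsume $\FO$.} The calculus \ntmu\ already misses a first-order property of finite trees that compares just two paths (Theorem~\ref{ntmu-thm}).
\item \emph{There is no finite basis.} Bisimulation-invariant $\FO$ needs unboundedly many variables (Theorem~\ref{var-thm}).
\end{enumerate}
All three have one cause. Two branches that leave a node must return through the same pending calls, and so $\FO$ can compare them position by position.

The same observation tells us what a complete logic needs: names for paths. We add these to $\nwtl$ and obtain a logic $\nts$ that captures bisimulation-invariant $\FO$ exactly (Theorem~\ref{complete-thm}). We then locate the source of the high complexity in a single parameter of the RSM. For a fixed formula and a fixed number of exits, model-checking takes linear time (Theorem~\ref{linear-thm}).

Finally, the authors of \cite{ACM-cav} expected monadic second-order logic ($\MSO$) to be too weak to express \ntmu. We confirm this under the assumption that the polynomial hierarchy differs from PSPACE (Theorem~\ref{mso-thm}). We have no unconditional proof of that statement. All other results are unconditional.

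\subsection*{Related Work}

Model-checking $\MSO$ on the nested trees of RSMs is undecidable \cite{ACM-cav}. Kartzow proved that $\FO$ is decidable on them, in 2-EXPSPACE when the ancestor relation is absent \cite{Kar09}, and that it remains decidable with reachability \cite{Kar13}. Decidability is therefore not new here. Our contributions on complexity are the lower bound for fixed invariant sentences and the linear upper bound.

The lower bound uses the counters of Stockmeyer \cite{Sto}. Kuske \cite{Kus} showed that fixed sentences can be similarly hard on automatic structures. We show that the returns to a single stack give $\FO$ access to such a structure. The variable hierarchy rests on Rossman's circuit lower bound for cliques \cite{Ros}. On ordinary trees, finite bases of \emph{future} modalities were excluded by Rabinovich and Maoz \cite{RM}. Our result also covers past modalities.

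The proof of expressive completeness adapts the duplication of subtrees used by Moller and Rabinovich \cite{MR}. It is short, because named paths can play the role of first-order variables, as names do in hybrid logic \cite{ABM}. Path variables are familiar from logics for hyperproperties \cite{Hyper}, which have been studied on pushdown systems in \cite{BZCV,KWZ}. Those logics advance several paths in lockstep. In $\nts$, two paths that have separated are compared only through calls that they share.

\subsection*{Organization}

Section~\ref{not-sec} fixes notation, and Section~\ref{tl-sec} defines the logic. Expressiveness is the subject of Section~\ref{exp-sec} and model-checking that of Section~\ref{mc-sec}. Section~\ref{fv-sec} treats the number of variables.

\section{Notations}\label{not-sec}

\subsection{Nested trees}

A finite alphabet $\Sigma$ is partitioned into \emph{call}, \emph{return} and \emph{internal} letters. A \emph{nested tree} $T$ is a rooted, unordered, $\Sigma$-labeled tree. It may be infinite, but every node has finite depth. We write $u\le v$ if $u$ is an ancestor of $v$ or $u=v$, and we call a node a call, a return or internal according to its label.

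Along each path from the root, calls and returns are matched like brackets. We write $\mu(u,v)$ if the return $v$ matches the call $u$. A call $c\le v$ is \emph{pending at $v$} if there is no $r\le v$ with $\mu(c,r)$. The logics $\FO$ and $\MSO$ use the vocabulary $\le$, $\mu$, $(P_a)_{a\in\Sigma}$, and $\FO^k$ is the fragment of $\FO$ with $k$ variables.

Following \cite{AABEIL}, the \emph{summary path} from $u$ to $v\ge u$ skips all calls that are completed on the way. Thus it consists of the nodes $w$ with $u\le w\le v$ for which there are no $c,r$ with $\mu(c,r)$ and $u\le c<w<r\le v$.

A \emph{bisimulation} between two nested trees relates their roots, relates only nodes with equal labels, and has the usual back-and-forth property for children. Since labels determine the matching, paths from the roots that are related node by node have the same matching. A sentence is \emph{invariant} over a class of trees if it does not distinguish bisimilar members of the class. If no class is named, we mean all nested trees.

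For $q\ge1$, the tree $T^{[q]}$ is obtained from $T$ by giving each node, recursively, $q$ copies of each of its children. The projection from $T^{[q]}$ to $T$ is a bisimulation.

\subsection{Recursive state machines}

We use a flat presentation of the RSMs of \cite{RSM}, in which the exits of every procedure are numbered from $1$ to $\theta$. An \emph{RSM with $\theta$ exits} has a finite set of $\Sigma$-labeled states and an initial state that is not a return. In addition it specifies:
\begin{itemize}
\item for each state $s$, a set $\delta(s)$ of states that are not returns;
\item for each state $s$, a set $\ex(s)\subseteq\{1,\dots,\theta\}$, which is empty if $s$ is a call;
\item for each call state $s$ and exit $i$, a set $\rho(s,i)$ of return states.
\end{itemize}
A \emph{run from $s_0$} is a sequence $s_0s_1\cdots s_l$ such that, for each $j<l$, either $s_{j+1}\in\delta(s_j)$, or $s_{j+1}\in\rho(c,i)$ where $i\in\ex(s_j)$ and $c$ is the innermost call pending at $s_j$. The run \emph{ends in exit $i$} if no call is pending at $s_l$ and $i\in\ex(s_l)$.

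The runs from the initial state of $M$, ordered by prefix and labeled by their last states, form a nested tree $T(M)$. Model-checking asks whether $T(M)$ satisfies a given sentence. Replacing each state of $M$ by $q$ copies gives an RSM whose tree is $T(M)^{[q]}$.

We put $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The classes $h$-EXPTIME and $h$-EXPSPACE are defined by the bounds $\exp_h(n^{O(1)})$.

\subsection{Automata}

We use two facts about \ntmu, both due to Alur, Chaudhuri and Madhusudan \cite{ACM-popl,ACM-cav}. It can be checked on RSMs in exponential time, and its sentences are equivalent to alternating parity automata that push at calls and pop at returns. We need these automata only on finite trees, where the parity condition plays no role. Up to notation, they are as follows.

An \emph{automaton} has finite sets $Q$ of states and $Z$ of stack symbols, an initial state $q_0$, and a transition function. This function assigns to each $(q,a,z)\in Q\times\Sigma\times(Z\cup\{\bot\})$ a positive Boolean combination of atoms $\Diamond(q',z')$ and $\Box(q',z')$, where $q'\in Q$ and $z'\in Z$.

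Let $v$ be a node with label $a$, and let $\sigma\in Z^*$ be a stack. Let $z$ be the top of $\sigma$ if $a$ is a return and $\sigma$ is nonempty, and let $z=\bot$ otherwise. The set $\Win(v,\sigma)$ consists of those $q$ for which the transition of $(q,a,z)$ is true. Here $\Diamond(q',z')$ is true if $q'\in\Win(v',\sigma')$ for some child $v'$ of $v$, and $\Box(q',z')$ is true if this holds for all children. The stack $\sigma'$ is $\sigma z'$ if $a$ is a call, $\sigma$ without its top symbol (if any) if $a$ is a return, and $\sigma$ otherwise. The tree is accepted if $q_0\in\Win(\mathrm{root},\varepsilon)$.

\section{A Temporal Logic over Nested Trees}\label{tl-sec}

\subsection{Named paths}

The logic $\nts$ has the operators of $\nwtl$ and a quantifier over finite paths. Each future operator names the path that it follows. The past operators need no name, since the past of a node is unique. The formulas are
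\[
\begin{array}{rcl}
\phi,\psi &:=& \top \mid a \mid \neg\phi \mid \phi\vee\psi \mid \exists\pi\,\phi \mid {}\\
&& \X^\pi\phi \mid \X^\pi_\mu\phi \mid \phi\,\U^\pi\psi \mid \ominus\phi \mid \ominus_\mu\phi \mid \phi\,\Si\,\psi ,
\end{array}
\]
where $a\in\Sigma$ and $\pi$ is a path variable.

A quantifier forks a \emph{fresh} execution from the current node. The logic can therefore never observe that two executions happened to make the same choice. To make this precise, define a \emph{bundle} in $T$ to consist of:
\begin{itemize}
\item a finite nested tree $B$;
\item a map $g:B\to T$ that preserves the root, the labels and the child relation;
\item a partial map assigning to path variables nodes of $B$, called their \emph{ends}.
\end{itemize}
A node is \emph{on $\pi$} if it is $\le$ the end of $\pi$.

Let $v\in B$ and $x\ge g(v)$. To \emph{extend $B$ at $v$ by $\pi$ towards $x$}, we attach below $v$ a new chain that copies the nodes $t$ with $g(v)<t\le x$. The last node of this chain becomes the end of $\pi$. If $x=g(v)$, then $v$ becomes the end of $\pi$.

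Formulas are evaluated at a node $v$ of a bundle. Letters and Boolean connectives have their usual meaning, and:
\begin{itemize}
\item $\exists\pi\,\phi$ holds if $\phi$ holds at $v$ in some extension of $B$ at $v$ by $\pi$;
\item $\X^\pi\phi$ holds if $\phi$ holds at a child of $v$ on $\pi$, and $\X^\pi_\mu\phi$ holds if $\phi$ holds at a node $u$ on $\pi$ with $\mu(v,u)$;
\item $\ominus\phi$ holds if $\phi$ holds at the parent of $v$, and $\ominus_\mu\phi$ holds if $\phi$ holds at a node $u$ with $\mu(u,v)$;
\item $\phi\,\U^\pi\psi$ holds if $\psi$ holds at some $u\ge v$ on $\pi$, and $\phi$ holds at all other nodes of the summary path from $v$ to $u$;
\item $\phi\,\Si\,\psi$ holds if $\psi$ holds at some $u\le v$, and $\phi$ holds at all other nodes of the summary path from $u$ to $v$.
\end{itemize}
A tree satisfies a sentence if the sentence holds in the bundle that consists of the root alone. We abbreviate $\top\,\U^\pi\phi$ by $\Diamond^\pi\phi$, and $\neg\exists\pi\neg\phi$ by $\forall\pi\,\phi$.

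\subsection{Specifying requirements}

If $\phi$ is an $\nwtl$ formula and we attach $\pi$ to its future operators, then $\exists\pi\,\phi$ says that some finite execution satisfies $\phi$. Two variables allow comparisons. Suppose that $\pi$ and $\pi'$ are forked at the current node. The formula
\[
\mathit{same}(\pi,\pi')\ =\ \neg\Big(\top\,\Si\,\neg\bigwedge_{a\in\Sigma}\big(\X^\pi_\mu a\leftrightarrow\X^{\pi'}_\mu a\big)\Big)
\]
says that each pending call receives the same return on both paths, or no return on either. Hence
\[
\forall\pi\,\exists\pi'\,\big(\mathit{same}(\pi,\pi')\wedge\neg\Diamond^{\pi'}\mathit{secret}\big)
\]
says that whatever the current callers may be told, they could also be told without the secret being read.

\subsection{Return formulas}\label{ret-sec}

Our negative results all use requirements of this kind, and it is convenient to have a notation for them. Fix an internal letter $\#$. Let $z$ be a node labeled $\#$, with pending calls $c_1<\dots<c_d$. Call a node $x>z$ \emph{complete} if none of these calls is pending at $x$. The \emph{return word} of such an $x$ is $\gamma_1\cdots\gamma_d$, where $\gamma_i$ is the label of the return of $c_i$ on the path to $x$. Note that the return word lists the returns in reverse chronological order. For an internal letter $t$, let $S_t(z)$ be the set of return words of complete nodes labeled $t$.

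\emph{Return formulas} have variables $i,j,\dots$ for positions in $\{1,\dots,d\}$ and variables $u,w,\dots$ for words. Their atoms are $i<j$, $u[i]=\gamma$, and $a(i)$, the last meaning that $c_i$ has label $a$. They are closed under Boolean connectives and under the quantifiers $\exists i$ and $\exists u\in S_t$. Thus a return sentence is true or false at $z$.

\begin{lemma}\label{ret-lem}
For every return sentence $\Theta$ there is an invariant $\FO$ sentence $\widehat\Theta$ stating that $\Theta$ is true at some node labeled $\#$.
\end{lemma}

\begin{proof}
Represent a position by a call $c$ that is pending at $z$, and a word in $S_t$ by a complete node $x$ labeled $t$. Both conditions are first-order. The atom $u[i]=\gamma$ becomes $\exists r\,(\mu(c,r)\wedge r\le x\wedge P_\gamma(r))$, and the other atoms are immediate.

Given a bisimulation, lift the path from the root to $z$ to a related path in the other tree, ending in $z'$. The nodes $z$ and $z'$ have the same sequence of labels of pending calls. Finite paths below either node lift to equally labeled paths below the other. Hence $S_t(z)=S_t(z')$ for all $t$, and $\Theta$ has the same value at both nodes.
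\end{proof}

\section{Expressive Completeness}\label{exp-sec}

We first show that $\nts$ has exactly the power of invariant $\FO$. We then compare \ntmu\ with $\FO$ and with $\MSO$.

\subsection{Expressive completeness and $\nts$}

\begin{theorem}\label{complete-thm}
Let $\mathcal K$ be a class of nested trees that is closed under $T\mapsto T^{[q]}$ for all $q$. Over $\mathcal K$, the sentences of $\nts$ express exactly the same properties as the $\FO$ sentences that are invariant over $\mathcal K$.
\end{theorem}

The theorem applies to all nested trees, to the finite ones, and to the trees of RSMs. We prove the two inclusions separately.

\begin{lemma}
Every $\nts$ sentence is equivalent to an invariant $\FO$ sentence.
\end{lemma}

\begin{proof}
Fix a bisimulation between $T$ and $T'$. Say that bundles in $T$ and $T'$ correspond if they have the same tree $B$ and the same ends, and the two images of each node of $B$ are related. Every extension of one of them corresponds to an extension of the other. By induction, corresponding bundles satisfy the same formulas. This proves invariance.

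For definability, rename the variables so that all quantifiers bind different ones. A subformula in the scope of $k$ quantifiers is evaluated in bundles obtained by $k$ extensions. Represent a node $u$ of such a bundle by the pair $(j,g(u))$, where $j$ is the number of the extension that created $u$, and $j=0$ for the root. Suppose that extension $j$ was made at $(i_j,s_j)$ towards $x_j$. Then:
\begin{itemize}
\item for $j\geq1$, the pair $(j,t)$ is a node iff $s_j<t\le x_j$;
\item $(i,t)\le(j,t')$ iff either $i=j$ and $t\le t'$, or $i<j$ and $(i,t)\le(i_j,s_j)$;
\item $\mu((i,t),(j,t'))$ iff $(i,t)\le(j,t')$ and $\mu(t,t')$;
\item $(i,t)$ is on the $j$th path iff $i=j$ or $(i,t)\le(i_j,s_j)$.
\end{itemize}
So for each of the finitely many choices of $i_1,\dots,i_k$, the bundle is first-order interpretable in $T$ with the parameters $s_j,x_j$. The temporal operators have first-order definitions in the bundle, and a path quantifier amounts to quantifying one more parameter $x_{k+1}$. An induction on the formula gives the translation.
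\end{proof}

\begin{lemma}\label{wide-lem}
For every $\FO$ sentence $\phi$ of quantifier rank at most $q$ there is an $\nts$ sentence $\phi^\circ$ such that, for all $T$, we have $T\models\phi^\circ$ iff $T^{[q]}\models\phi$.
\end{lemma}

\begin{proof}
Assume that a quantifier in the scope of $k$ others binds $x_{k+1}$. For nodes $x_1,\dots,x_k$ of $T^{[q]}$, let $B(x_1,\dots,x_k)$ be the following bundle in $T$. Its tree consists of the root and all nodes $\le$ some $x_i$, its map is the projection, and $\pi_i$ ends in $x_i$. For each subformula $\psi(x_1,\dots,x_k)$ in the scope of $k$ quantifiers we construct $\psi^\circ$ such that
\[
T^{[q]}\models\psi(x_1,\dots,x_k)\quad\text{iff}\quad\psi^\circ\text{ holds at the root of }B(x_1,\dots,x_k).
\]

Put $\mathit{on}_i=\Diamond^{\pi_i}\top$ and $\mathit{end}_i=\mathit{on}_i\wedge\neg\X^{\pi_i}\top$. Equality is definable from $\le$, and the other atoms are translated by
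\begin{align*}
P_a(x_i)^\circ&=\Diamond^{\pi_i}(\mathit{end}_i\wedge a),\\
(x_i\le x_j)^\circ&=\Diamond^{\pi_i}(\mathit{end}_i\wedge\mathit{on}_j),\\
\mu(x_i,x_j)^\circ&=\Diamond^{\pi_i}(\mathit{end}_i\wedge\X^{\pi_j}_\mu\mathit{end}_j).
\end{align*}
The translation commutes with Boolean connectives. For a quantifier, let
\[
\chi=\exists\pi_{k+1}\,\big(\top\,\Si\,(\neg{\ominus}\top\wedge\psi^\circ)\big),
\qquad
(\exists x_{k+1}\psi)^\circ=\chi\vee\bigvee_{i\le k}\Diamond^{\pi_i}\chi .
\]
The last formula says that some extension of $B=B(x_1,\dots,x_k)$ by $\pi_{k+1}$, at any node, satisfies $\psi^\circ$ at the root. It remains to check that these extensions are, up to isomorphism, exactly the bundles $B(x_1,\dots,x_{k+1})$.

Given $x_{k+1}$, let $v$ be the deepest node of $B$ with $v\le x_{k+1}$. Then $B(x_1,\dots,x_{k+1})$ is the extension of $B$ at $v$ towards the projection of $x_{k+1}$.

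Conversely, consider an extension at $v$ towards $x$. If $x=g(v)$, take $x_{k+1}=v$. Otherwise, let $t$ be the child of $g(v)$ with $t\le x$. In $T^{[q]}$ the node $v$ has $q$ children that project to $t$, and at most $k<q$ of them lie in $B$. Choose one outside $B$, and let $x_{k+1}$ be a node in its subtree that projects to $x$.
\end{proof}

If $\phi$ is invariant over $\mathcal K$ and $T\in\mathcal K$, then $T$ and $T^{[q]}$ agree on $\phi$. Thus $\phi$ is equivalent to $\phi^\circ$ over $\mathcal K$, which proves Theorem~\ref{complete-thm}.

\subsection{The fixpoint calculus is not first-order complete}

An automaton can compare the returns on two branches: it guesses them, pushes the guess at the calls, and verifies it on both branches. However, it has to guess the outer returns before it has seen the inner calls. We turn this weakness into a lower bound.

Use call letters $o$ (outer) and $\iota$ (inner), return letters $0$ and $1$, and internal letters $\#$, $e$ and $p$. Let
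\[
\Theta\ =\ \forall j\,\Big(\iota(j)\to\exists u\in S_e\,\exists w\in S_p\,\big(u[j]=1\wedge\forall i\,(o(i)\to u[i]=w[i])\big)\Big).
\]

\begin{theorem}\label{ntmu-thm}
Over finite nested trees, the invariant $\FO$ sentence $\widehat\Theta$ is not equivalent to any sentence of \ntmu.
\end{theorem}

\begin{proof}
Let $P\subseteq\{0,1\}^n$. Call a subset of $\{0,1\}^n$ a \emph{column}, and let $W=C_1\cdots C_m$ be a nonempty word of columns. The tree $T(P,W)$ begins with a chain of $n$ calls $o$, then $m$ calls $\iota$, and then a node $\#$. Below that node hang disjoint chains, each consisting of $n+m$ returns and a leaf:
\begin{itemize}
\item for each $j\le m$ and $r\in C_j$, a chain with return word $r\,0^{j-1}1\,0^{m-j}$ and leaf $e$;
\item for each $r\in P$, a chain with return word $r\,0^m$ and leaf $p$.
\end{itemize}
Then
\begin{equation}\label{meet-eq}
T(P,W)\models\widehat\Theta\quad\text{iff}\quad\text{every column of $W$ meets $P$.}
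\end{equation}

Suppose that an automaton with states $Q$ and stack symbols $Z$ is equivalent to $\widehat\Theta$. Let $s\in Z^n$, $r\in\{0,1\}^n$ and $t\in\{e,p\}$. Consider the final part of a chain, namely the $n$ outer returns spelling $r$ and the leaf $t$. Let $\chi^t_s(r)\subseteq Q$ be the winning set at its first node with stack $s$. We regard $\chi^e_s$ as a coloring of $\{0,1\}^n$ with at most $2^{|Q|}$ colors, and we write $\chi^e_s(C)$ for the set of colors that occur in a column $C$.

\begin{claim}\label{monoid-claim}
Fix $n$ and $P$. For each $s\in Z^n$ there is a morphism $\eta_s$ from words of columns to a finite monoid such that:
\begin{enumerate}
\item[(a)] $\eta_s(C)$ depends only on $\chi^e_s(C)$, for a single column $C$;
\item[(b)] the winning set with stack $s$ at the first inner call of $T(P,W)$ depends only on $\eta_s(W)$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the claim.} Consider a return labeled $b$ with a single child, and a stack with top symbol $z$. The winning set there is a function $f_{z,b}$ of the winning set at the child. So with the stack $s\,z_1\cdots z_m$, the winning set at the first node of a chain with return word $r\,b_1\cdots b_m$ and leaf $t$ is
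\[
(f_{z_m,b_m}\circ\dots\circ f_{z_1,b_1})(\chi^t_s(r)).
\]
Let $Y$ be the finite set of pairs $(F,\mathcal X)$ with $F:2^Q\to2^Q$ and $\mathcal X\subseteq2^Q$. For $z\in Z$ and $\mathcal D\subseteq 2^Q$ put
\[
(F,\mathcal X)\cdot(z,\mathcal D)=\big(f_{z,0}\circ F,\ \ f_{z,0}(\mathcal X)\cup f_{z,1}(F(\mathcal D))\big),
\]
where functions are applied to families elementwise. Let $y_0=(\mathrm{id},\chi^p_s(P))$ and $y_j=y_{j-1}\cdot(z_j,\chi^e_s(C_j))$. By the displayed formula for chains, the second component of $y_m$ is the family of winning sets at the children of $\#$. Hence the winning set at $\#$ is $\omega(y_m)$, for a function $\omega:Y\to2^Q$ that depends only on the automaton.

For $\mathcal D\subseteq2^Q$ define an operator $H_{\mathcal D}$ on functions $\omega':Y\to2^Q$. The set $H_{\mathcal D}(\omega')(y)$ consists of those $q$ whose transition on $\iota$ is true when both $\Diamond(q',z)$ and $\Box(q',z)$ are read as $q'\in\omega'(y\cdot(z,\mathcal D))$. By backward induction along the inner calls, the winning set at the first of them is
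\[
\big(H_{\chi^e_s(C_1)}\circ\dots\circ H_{\chi^e_s(C_m)}\big)(\omega)(y_0).
\]
There are only finitely many operators, so $\eta_s(C)=H_{\chi^e_s(C)}$ defines the required morphism. This proves the claim.

\medskip
At most $|Z|^n\cdot2^{2^{|Q|}}$ subsets of $\{0,1\}^n$ are unions of color classes of some $\chi^e_s$. Choose $n$ so that this number is less than $2^{2^n}$, and let $P$ be a subset that is not such a union. Let $C^-$ be the complement of $P$, and let $\mathcal C$ be the set of columns that meet $P$. For each $s$, some $r\in P$ has the same color as an element of $C^-$. The column $C_s=C^-\cup\{r\}$ then lies in $\mathcal C$, and $\eta_s(C_s)=\eta_s(C^-)$ by (a).

Recall that a finite semigroup $S$ has an idempotent $\epsilon$ in its minimal ideal, and that $\epsilon S\epsilon$ is then a group with identity $\epsilon$. Apply this to the image of $\mathcal C^+$ under the product of all the $\eta_s$, and let $U\in\mathcal C^+$ be a word that maps to $\epsilon$. Let $l$ be the order of the group. For every $s$,
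\[
\eta_s\big((UC^-U)^l\big)=\eta_s\big((UC_sU)^l\big)=\eta_s(U).
\]
By (b), the trees $T(P,U)$ and $T(P,(UC^-U)^l)$ have the same winning set at the first inner call, for every stack $s\in Z^n$. Above that call the two trees are identical, so the automaton accepts both or neither. But by (\ref{meet-eq}) the first tree satisfies $\widehat\Theta$ and the second does not.
\end{proof}

\subsection{The fixpoint calculus and monadic second-order logic}

In the other direction, an automaton can alternate once per call, whereas an $\MSO$ sentence has a fixed number of quantifiers.

\begin{theorem}\label{mso-thm}
Some sentence of \ntmu\ defines a PSPACE-hard set of finite nested trees. If this set is definable in $\MSO$, then the polynomial hierarchy equals PSPACE.
\end{theorem}

\begin{proof}
Take a closed quantified Boolean formula with variables $x_1,\dots,x_n$, in prefix order, and with a matrix in conjunctive normal form without tautological clauses. Its tree begins with $n$ calls, labeled $\exists$ or $\forall$ as in the prefix, followed by $\#$. Below $\#$ there is, for each clause, a chain of $n$ returns and an internal leaf. The return of the $j$th call is labeled $+$, $-$ or $0$, according as $x_j$ occurs in the clause positively, negatively or not at all.

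The automaton has one state $q$ and the stack symbols $0,1$. Its transition is $\Diamond(q,0)\vee\Diamond(q,1)$ on $\exists$, it is $\Diamond(q,0)\wedge\Diamond(q,1)$ on $\forall$, and it is $\Box(q,0)$ on $\#$. On a return, the transition is true if the letter is $+$ and the top symbol is $1$, or if the letter is $-$ and the top symbol is $0$. On all other returns it is $\Diamond(q,0)$, and on the leaves it is false.

With a stack $\sigma\in\{0,1\}^n$, the state $q$ wins at $\#$ iff the assignment $\sigma$ satisfies every clause. So the tree is accepted iff the formula is true. The second statement follows because the finite models of a fixed $\MSO$ sentence form a set in the polynomial hierarchy.
\end{proof}

\section{Model-Checking}\label{mc-sec}

The cost of checking a fixed formula is governed by the number of exits. We give the algorithm first and then show that its dependence on this number cannot be made uniformly elementary.

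\subsection{A bounded number of exits}

\begin{theorem}\label{linear-thm}
Model-checking $\nts$ on RSMs is decidable. For every sentence $\phi$ there is an $h$ such that $\phi$ can be checked on RSMs $M$ with $\theta$ exits in time $O(\exp_h(\theta)\cdot|M|)$.
\end{theorem}

By Theorem~\ref{complete-thm}, the same bound holds for every invariant $\FO$ sentence.

\begin{proof}
Rename the variables so that all quantifiers bind different ones. A subformula in the scope of quantifiers over $\pi_1,\dots,\pi_k$ is evaluated in bundles obtained by $k$ extensions. Every node of such a bundle is the root or lies on some $\pi_i$. For a node $u$ of a bundle in $T(M)$, let $\st(u)$ be the last state of the run $g(u)$.

The \emph{skeleton} of a bundle $B$ is a tree on the same nodes. In it, the parent of a return is its matching call, and every other node keeps its parent. Let $\kappa$ be a coloring of the states of $M$, and let $v\in B$. We write $\sk(B,\kappa,v)$ for the skeleton in which each node $u$ is labeled by its letter, the color $\kappa(\st(u))$, the set of $i$ such that $u$ is on $\pi_i$, and a bit indicating whether $u=v$.

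If two siblings in the skeleton lie on a common path, then exactly one of them is a return. So siblings have different labels, and each node has at most $2k$ children. Ordering siblings by their labels, we can use the effective equivalence between $\MSO$ and deterministic bottom-up automata on finite trees \cite{TW}. We assume that the state of such an automaton records the label of its node.

The relations of $B$ are $\MSO$-definable in the skeleton. The relation $\mu$ consists of the edges that lead to returns. On each $\pi_i$, the order of $B$ is the preorder of the skeleton, with returns visited after their siblings. Nodes that lie on no common path are incomparable.

\begin{claim}\label{color-claim}
From a subformula $\psi$ and the number $\theta$ one can compute a finite set $K$ and a bottom-up tree automaton $\A$ with the following property. For every RSM $M$ with $\theta$ exits, one can compute in time $O(|M|)$ a coloring $\kappa$ with values in $K$ such that $\psi$ holds at $v$ in $B$ iff $\A$ accepts $\sk(B,\kappa,v)$.
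\end{claim}

We prove the claim by induction. Letters need no coloring. For Boolean and temporal operators, take the product of the colorings of the arguments and express the operator in $\MSO$. It remains to treat $\exists\pi_{k+1}\,\psi'$. Let $\A'$ and $\kappa'$ be given for $\psi'$.

\emph{Summaries.} A run from an arbitrary state $s$ has a skeleton, whose root is the first state. Label it using $\kappa'$, with all nodes on $\pi_{k+1}$ only and with no current node. The \emph{value} of the run is the state that $\A'$ reaches at this root. Let $\Out(s)$ be the set of pairs $(a,i)$, with $0\le i\le\theta$, such that some run from $s$ has value $a$ and, if $i>0$, ends in exit $i$. Put
\[
N(s)=\bigcup_{t\in\delta(s)}\Out(t),\qquad R(s,i)=\bigcup_{t\in\rho(s,i)}\Out(t),
\]
where $R(s,i)$ is empty if $s$ is not a call.

Write $\alpha(s;a_1,\dots,a_m)$ for the state that $\A'$ gives to a node labeled as $s$ whose children have the states $a_1,\dots,a_m$. A run from $s$ either stops at once, or continues without matching $s$, or contains the return of $s$. Accordingly, the sets $\Out(s)$ are the least ones such that:
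\begin{enumerate}
\item $(\alpha(s;\,),i)\in\Out(s)$ for all $i\in\{0\}\cup\ex(s)$;
\item if $(a,i)\in N(s)$, and $s$ is not a call or $i=0$, then $(\alpha(s;a),i)\in\Out(s)$;
\item if $s$ is a call, $(a,j)\in N(s)$ with $j>0$, and $(a',i)\in R(s,j)$, then $(\alpha(s;a,a'),i)\in\Out(s)$.
\end{enumerate}
For fixed $\A'$ and $\theta$, these rules and the definitions of $N$ and $R$ form a system of $O(|M|)$ Horn clauses. It can be solved in linear time \cite{DG}. Define
\[
\kappa(s)=\big(\kappa'(s),\ \ex(s),\ N(s),\ R(s,1),\dots,R(s,\theta)\big).
\]
The set of possible colors does not depend on $M$.

\emph{Extensions.} Let $c_1>c_2>\cdots$ be the calls pending at $v$, innermost first. Consider an extension at $v$, and cut its new chain just before each return that matches some $c_j$. This gives pieces numbered $0,\dots,l$, of which only piece $0$ can be empty. Each nonempty piece is a run. If piece $0$ is nonempty, it starts in $\delta(\st(v))$, and its skeleton hangs below $v$. For $j\ge1$, piece $j$ starts in $\rho(\st(c_j),i_{j-1})$, and its skeleton hangs below $c_j$. Here $i_{j-1}$ is an exit in which piece $j-1$ ends; if $j=1$ and piece $0$ is empty, then $i_0\in\ex(\st(v))$. Conversely, all runs that fit together in this way form an extension.

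The automaton $\A'$ sees only the value of each piece. The possible sequences of values are therefore exactly those obtained as follows.
\begin{itemize}
\item Choose $(a_0,i_0)\in N(\st(v))$, or omit $a_0$ and choose $i_0\in\{0\}\cup\ex(\st(v))$.
\item For $j=1,2,\dots$, if $i_{j-1}>0$, choose $(a_j,i_j)\in R(\st(c_j),i_{j-1})$. Stop when $i_j=0$ for the first time, which must happen before the pending calls run out.
\end{itemize}
All these sets can be read from the colors of $v$ and of the $c_j$.

An $\MSO$ formula over $\sk(B,\kappa,v)$ can now guess such choices as labels of $v$ and the $c_j$, and verify them. It then states that $\A'$ accepts when the nodes $\le v$ are also put on $\pi_{k+1}$, the node $v$ is given an additional child with state $a_0$ (if present), and each $c_j$ that was used is given an additional child with state $a_j$. This formula defines $\exists\pi_{k+1}\,\psi'$, and converting it to an automaton proves the claim.

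To check $\phi$, compute its coloring and run its automaton on the one-node skeleton. Each step of the induction converts an $\MSO$ formula with a bounded number of quantifier alternations, whose size is elementary in $\theta$ and in the sizes of the previous automata. There are at most $|\phi|$ steps. So for fixed $\phi$ all constants are bounded by a tower of exponentials in $\theta$ of fixed height.
\end{proof}

\subsection{An unbounded number of exits}

\begin{theorem}\label{hard-thm}
For every $h\ge1$ there are an alphabet and an invariant $\FO$ sentence $\phi_h$ such that deciding $T(M)\models\phi_h$ for a given RSM $M$ is $h$-EXPSPACE-hard under polynomial-time reductions.
\end{theorem}

The first step shows that an RSM can present arbitrary regular languages as sets of return words.

\begin{lemma}\label{present-lem}
Let $\Gamma$ be a set of return letters. For finitely many internal letters $t\neq\#$, let $L_t\subseteq\Gamma^*$ be given by a nondeterministic finite automaton. One can construct in polynomial time an RSM $M$ such that the nodes of $T(M)$ labeled $\#$ are $z_1,z_2,\dots$, where $z_d$ has $d$ pending calls and $S_t(z_d)=L_t\cap\Gamma^d$ for all these $t$.
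\end{lemma}

\begin{proof}
Take disjoint automata for the reversals of the languages $L_t$. Their states are the exits of $M$. The RSM has call states $s_0$ and $s$, with $s_0$ initial, and a state $z$ labeled $\#$. Put $\delta(s_0)=\delta(s)=\{s,z\}$, and let $\ex(z)$ be the set of all initial states of the automata.

For each transition from $p$ to $p'$ on $\gamma$, the set $\rho(s,p)$ contains a state $(p',\gamma)$ with label $\gamma$ and with $\ex(p',\gamma)=\{p'\}$. If $p'$ is accepting in the automaton for $t$, then $\rho(s_0,p)$ also contains a state $(t,\gamma)$ with label $\gamma$. Its only successor is a state labeled $t$. All other sets are empty.

The node $z_d$ is the run $s_0s^{d-1}z$. Its continuations to a node labeled $t$ are exactly the accepting runs of length $d$ of the automaton for $t$, with one letter read at each return.
\end{proof}

We use $\Gamma\supseteq\{0,1\}$ and, for a number $n\ge2$, the languages
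\[
L_{\mathit{all}}=\Gamma^*,\qquad L_{\mathit{dist}}=0^*\,1\,0^{n-1}\,1\,0^* .
\]
A word stands for the set of positions at which it has the letter $1$. Thus quantification over $S_{\mathit{all}}$ lets return formulas quantify over sets of positions. Let $f_0=n$ and $f_{h+1}=f_h\cdot2^{f_h}$. For $h\ge1$, an induction gives $f_h\ge n\exp_h(n)\ge\exp_h(n)+2$.

\begin{lemma}\label{yard-lem}
For each $h$ there is a return formula $D_h(i,j)$, independent of $n$, that holds at $z_d$ for positions $i,j$ iff $j=i+f_h$.
\end{lemma}

\begin{proof}
Let $D_0(i,j)$ be $i<j\wedge\exists u\in S_{\mathit{dist}}\,(u[i]=1\wedge u[j]=1)$.

The formula $D_{h+1}(i,j)$ says that $i<j$ and that there are sets $X$ and $Y$ of positions with the following properties. First, $i,j\in X$, and consecutive elements of $X\cap[i,j]$ are related by $D_h$. These elements cut the interval $[i,j)$ into half-open \emph{blocks} of length $f_h$. Furthermore:
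\begin{itemize}
\item the first block is disjoint from $Y$;
\item a block is contained in $Y$ iff it is the last one;
\item if $k$ lies in a block other than the last and $D_h(k,k')$ holds, then exactly one of $k,k'$ is in $Y$ iff all earlier positions of the block of $k$ are in $Y$.
\end{itemize}
Read each block as a binary number, with the least significant bit first. The conditions say that the blocks are $0,1,\dots,2^{f_h}-1$. They can be met iff $j-i=f_h\cdot2^{f_h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard-thm}]
By padding, there is an $h$-EXPSPACE-complete language that is decided by a deterministic one-tape machine using at most $\exp_h(n)$ cells on inputs of length $n\ge2$. We may assume that the machine never moves left of its initial cell, and that halting configurations repeat forever.

Write configurations as words of length $f_h$ over an alphabet $\Delta$, with the state attached to the scanned cell and with the input starting in the second cell. The first and last cells are never visited. Let $\beta$ be the infinite concatenation of the configurations on input $x$. There is a function $\mathit{next}:\Delta^3\to\Delta$, depending only on the machine, such that
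\[
\beta[i+f_h]=\mathit{next}(\beta[i-1],\beta[i],\beta[i+1])\qquad\text{for all }i\ge1,
\]
where position $0$ is read as a blank.

Let $\Gamma=\Delta\cup\{0,1\}$. Let $\hat x$ be $x$ with the initial state attached to its first letter, and let $L_{\mathit{init}}$ consist of the words formed by one blank, then $\hat x$, and then any number of blanks. The languages $L_{\mathit{all}}$, $L_{\mathit{dist}}$ and $L_{\mathit{init}}$ have automata with $O(n)$ states. Let $M_x$ be the RSM that Lemma~\ref{present-lem} provides for them.

Let $\Theta_h$ be the return sentence stating that there are $u\in S_{\mathit{init}}$ and $w\in S_{\mathit{all}}$ such that:
\begin{enumerate}
\item $w[j]=u[j]$ whenever there is no $i$ with $D_h(i,j)$;
\item $w[j]=\mathit{next}(w[i-1],w[i],w[i+1])$ whenever $D_h(i,j)$, with position $0$ again read as a blank;
\item some letter of $w$ carries an accepting state.
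\end{enumerate}
This sentence does not depend on $x$. At $z_d$ with $d>n$, the first two conditions hold exactly when $w$ is the prefix of $\beta$ of length $d$. For $d\le n$ the set $S_{\mathit{init}}$ is empty. So $\Theta_h$ is true at some $z_d$ iff the machine accepts $x$. By Lemma~\ref{ret-lem} we may take $\phi_h=\widehat\Theta_h$.
\end{proof}

\begin{corollary}\label{nologic-cor}
Let $\mathcal L$ be any logic for nested trees. Suppose that there is an $h$ such that the model-checking problem of each sentence of $\mathcal L$ on RSMs is in $h$-EXPTIME. Then some invariant $\FO$ sentence is not equivalent to any sentence of $\mathcal L$, even over the trees of RSMs.
\end{corollary}

\begin{proof}
A sentence equivalent to $\phi_{h+1}$ would place $(h+1)$-EXPSPACE inside $h$-EXPTIME. This contradicts the space hierarchy theorem.
\end{proof}

The corollary applies to \ntmu, and to every extension of it that keeps an elementary model-checking algorithm. It makes no assumption on the size or computability of translations. For comparison, a fixed invariant $\FO$ sentence that does not mention $\mu$ can be checked in exponential time \cite{JW,Wal}, and a fixed $\FO$ property of single executions can be checked in polynomial time \cite{AABEIL}.

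\section{Finite-Variable Fragments}\label{fv-sec}

The three-variable property of nested words has no counterpart for nested trees. For unordered trees this would be trivial without invariance, because counting children takes variables. We show that it remains true for invariant sentences.

We use Rossman's theorem \cite{Ros}: for every fixed $k\geq3$, constant-depth circuits that decide whether a graph with $n$ vertices has a $k$-clique have size $\omega(n^{k/4})$.

\begin{theorem}\label{var-thm}
For every $p$ there is an invariant $\FO$ sentence that, over finite nested trees, is equivalent neither to an $\FO^p$ sentence nor to an $\nts$ sentence with $p$ path variables.
\end{theorem}

\begin{proof}
Let $G$ be a graph on $\{0,\dots,n-1\}$, and let $\ell=\lceil\log_2n\rceil$. We use the return letters $\{0,1\}^2$, so that a return word has two tracks. The tree $T_G$ begins with $\ell$ calls and a node $\#$. For each pair $(i,j)$ with $i\ne j$, it has a chain below $\#$ whose return word carries the binary codes of $i$ and $j$ on its two tracks. This chain ends in a leaf labeled $e$ if $\{i,j\}$ is an edge, and in a leaf with another internal label otherwise. The tree has $s=O(n^2\log n)$ nodes. Only the labels of its leaves depend on the edges of $G$.

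For $k\ge3$, let $\Theta^k$ say that there are words $u_{ab}\in S_e$, for $1\le a<b\le k$, with the following property. For each $a$, the first tracks of the words $u_{ab}$ with $b>a$ and the second tracks of the words $u_{ba}$ with $b<a$ are all equal. This is a return sentence. Its invariant translation $\widehat{\Theta}^k$ holds in $T_G$ iff $G$ has a $k$-clique.

An $\FO^p$ sentence is evaluated on $T_G$ by a constant-depth circuit of size $O(s^{p+1})$. The circuit has one gate for each subformula and each assignment to the $p$ variables.

Now take an $\nts$ sentence with $p$ path variables, which may be quantified repeatedly. During evaluation, the current node is always the root or on one of the currently named paths. The value of a subformula depends only on this node and on the part of the bundle covered by those paths. That part is determined by the images of their ends and by the depths at which they separate from each other. Hence there are $O(s^{p^2+p+1})$ relevant configurations. For each of them, the value of an operator is computed from the values of its arguments by a circuit of depth two and size $O(s^2)$. This gives a constant-depth circuit of size $O(s^{p^2+p+3})$.

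In both cases the size is $O(n^c)$ for $c=3(p^2+p+3)$. By Rossman's theorem, neither kind of sentence can be equivalent to $\widehat\Theta^{4c}$.
\end{proof}

A temporal logic with finitely many $\FO$-definable modalities translates into $\FO^p$ for some $p$, by reusing variables. This holds for future and past modalities alike, and also when formulas are evaluated at tuples of nodes of a fixed length \cite{GHR}. We obtain:

\begin{corollary}
No temporal logic with finitely many first-order modalities, of any fixed dimension, expresses all invariant $\FO$ properties of finite nested trees.
\end{corollary}

\section{Conclusion}

The combination of first-order completeness and tractability that $\nwtl$ achieves for nested words is impossible for nested trees. A complete logic cannot have elementary model-checking or a finite basis of first-order modalities, and \ntmu\ is not complete. Named paths restore completeness, and the resulting logic $\nts$ has linear-time model-checking for each fixed formula when procedures have a bounded number of exits.

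We leave three questions open. The first is whether the assumption in Theorem~\ref{mso-thm} can be removed. The second is the exact height of the tower in Theorem~\ref{linear-thm} in terms of the alternation of path quantifiers. The third is to find a syntax for the first-order properties that \ntmu\ does express.

\end{document}
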